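\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\oep}{\bar{\epsilon}}
\newcommand{\ops}{\bar{\psi}}
\newcommand{\oth}{\bar{\theta}}
\newcommand{\vs}{v\!\!\!/}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
{\Large\bf On the Restoration of Supersymmetry\\[2mm] on a Non-BPS D-brane}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study whether the nonlinear supersymmetry of a non-BPS D9-brane can be
restored on the tachyon kink within a local effective action. We extend the
action of Terashima and Uesugi to all orders, and we find in closed form the
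fermion variation which they conjectured for boundary string field theory.
Both constructions use variables which degenerate on the kink, and we prove
that a singularity is unavoidable. In a theory of the tachyon, the gauge field
and spinors with any finite number of derivatives, a supersymmetry which is
regular and unbroken on a wall forces the static tachyon equation to vanish
there to infinite order. This excludes kinks of finite slope for every analytic
tachyon action. It also excludes a regular unbroken supersymmetry on the
infinitely thin kinks of the Dirac-Born-Infeld and boundary string field theory
actions.
\end{abstract}

\section{Introduction}

Spontaneous breaking of supersymmetry gives a common description of stable and
unstable D-branes. A BPS D-brane of type II string theory preserves 16
supercharges and a non-BPS D-brane preserves none, but in both cases all 32 are
expected to act on the open string fields \cite{Sen99,Yo}. The first brane is a
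soliton on the second. Which transformation of the fields on the non-BPS brane
turns into the linear supersymmetry of the soliton? Can this change be followed
in a local field theory?

The bosonic side of the problem is well understood. Boundary string field
theory (BSFT) gives an action whose kink has the tension of the D8-brane
\cite{KMM,An}, and the two-derivative model of Minahan and Zwiebach has a
smooth kink with the correct massless spectrum \cite{MZ}. Terashima and Uesugi
\cite{TU} showed that such actions admit 32 supersymmetries at first order in
the fermion and second order in derivatives, and that the kink then satisfies
the BPS equation $\de\psi=0$. They left open the higher orders and the closure
of the algebra on the fermion. Sen \cite{Sen03} later obtained the
supersymmetric D8-brane action on the zero modes of an infinitely thin kink.

In this paper we treat the higher orders, and we keep all fluctuations of the
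kink. The action of \cite{TU} does extend to all orders, but the extension is
singular exactly on the kink. Our main result is that no other choice of the
higher order terms, with any finite number of derivatives, makes the kink a
regular supersymmetric solution. The same holds for the infinitely thin kink.
The proof is local, and it assumes neither positivity of the kinetic terms nor
any boundary condition.

Section 2 reviews what is known. In section 3 we construct the action to all
orders, and in section 4 we prove the obstruction. Section 5 contains the
conclusions. Massive string fields and multiple branes are treated in
appendix A.

\section{Supersymmetry and the Tachyon Kink}

We consider the non-BPS D9-brane of type IIA theory, with a real tachyon $T$, a
U(1) gauge field $A_\mu$ and a 32-component Majorana fermion $\psi$. The
conventions are those of \cite{TU}: $2\pi\alpha'=1$, the metric is mostly plus,
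and anticommuting spinors obey $\bar\alpha\beta=\bar\beta\alpha$,
$\bar\alpha\Ga^\mu\beta=-\bar\beta\Ga^\mu\alpha$ and
$\overline{\Ga^\mu\alpha}=-\bar\alpha\Ga^\mu$. We write the action as
$-\sqrt2\,T_9\int d^{10}x\,L$, and $\simeq$ means equality up to a total
derivative.

The commonly used bosonic actions have the form
\begin{equation}\label{bos}
L=V(T)\sqrt{-\det(\eta+F)}\;f(X),\qquad
X=\tfrac12\,\mathcal G^{\mu\nu}\pa_\mu T\pa_\nu T,
\end{equation}
where $\mathcal G$ is the symmetric part of $(\eta+F)^{-1}$. We take
$V=e^{-T^2/4}$. The choice $f=1+X$ gives, at two derivatives, the model of
\cite{MZ}, with the kink $T=\sqrt2\,x^9$. The choice $f=\sqrt{1+aX}$, with a
constant $a>0$, is the tachyon Dirac-Born-Infeld (DBI) action \cite{Ga,Ber,Kl}.
BSFT gives \cite{KMM,An}
\begin{equation}\label{fB}
f(X)=\sqrt\pi\,\frac{\Gamma(z+1)}{\Gamma(z+\frac12)},\qquad z=\frac{X}{2\pi}.
\end{equation}
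In the last two cases the kink is $T=ux^9$ with $u\to\infty$.

The result of \cite{TU} is the Lagrangian
\begin{align}\label{TUL}
L=V\Big[&1+\tfrac12(\pa T)^2+\tfrac14F^{\mu\nu}F_{\mu\nu}-\ops\Ga^\mu\pa_\mu\psi
+\tfrac{1}{2\sqrt2}T\ops\psi\nonumber\\
&-2\sqrt2\,\pa^\mu T\,\ops\pa_\mu\psi
+F^{\mu\nu}\ops\Ga_{11}\Ga_\mu\pa_\nu\psi\Big]
\end{align}
together with the transformations
\begin{align}\label{TUd}
\de\psi&=\ep+\tfrac1{\sqrt2}\pa_\mu T\,\Ga^\mu\ep,\qquad
\de A_\mu=\oep\Ga_{11}\Ga_\mu\psi,\nonumber\\
\de T&=\sqrt2\,\oep\psi-2\pa^\mu T\,\oep\Ga_\mu\psi-\sqrt2(\pa T)^2\,\oep\psi .
\end{align}
The variation of the action vanishes for the terms with one fermion, at most
one gauge field and at most two derivatives. On $T=\sqrt2x^9$ we have
$\de\psi=0$ for $\Ga^9\ep=-\ep$. This picture of the restoration was applied to
brane-antibrane configurations in \cite{HS}. The complete transformations
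should satisfy
\begin{equation}\label{alg}
[\de_1,\de_2]=\xi^\mu\pa_\mu,\qquad \xi^\mu=2\oep_1\Ga^\mu\ep_2,
\end{equation}
up to gauge transformations, the constant shift
$-2\oep_1\Ga_{11}\Ga_\mu\ep_2$ of $A_\mu$, and the equations of motion. For
BSFT it was conjectured in \cite{TU} that $\de\psi$ is a regular combination of
$\ep$ and $\pa_\mu T\Ga^\mu\ep$, whose two terms become equal in size as
$|\pa T|\to\infty$.

A second approach uses a Goldstone fermion $\theta$ with $\de\theta=\ep+\cdots$
\cite{VA,Sen99}. Exactly invariant tachyon actions in this variable, including
a Wess-Zumino term, were given in \cite{Ber,Kl,Sen03}. In \cite{Sen03} the
fields are restricted to the zero modes of the thin kink, and the
$\kappa$-symmetric D8-brane action is recovered. That paper also argues that
nonlinear effects remove the massive modes. Since $\de\theta$ never vanishes,
this approach does not say whether the kink is an invariant configuration of a
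regular ten-dimensional theory. Minahan and Zwiebach expected that full
supersymmetry would need infinitely many fields \cite{MZ}. Section 4 and
appendix A prove precise forms of this expectation.

\section{Construction of the Action to All Orders}

In this section we connect the two approaches. We start from the known
realization \cite{Sen99,Ber,APS1} on $\theta$, $A_\mu$ and a tachyon $\tau$.
With $K^\mu=-\oep\Ga^\mu\theta$ it reads
\begin{align}\label{VAd}
\de\theta&=\ep+K^\mu\pa_\mu\theta,\qquad \de\tau=K^\mu\pa_\mu\tau,\nonumber\\
\de A_\mu&=\oep\Ga_{11}\Ga_\mu\theta+K^\nu\pa_\nu A_\mu+\pa_\mu K^\nu A_\nu
+O(\theta^3),
\end{align}
and it satisfies (\ref{alg}) without the equations of motion. The forms $\tau$,
$d\theta$, $e^a=dx^a-\oth\Ga^ad\theta$ and
\begin{equation}
\cF_{\mu\nu}=F_{\mu\nu}+\oth\Ga_{11}\Ga_\mu\pa_\nu\theta
-\oth\Ga_{11}\Ga_\nu\pa_\mu\theta+O(\theta^4)
\end{equation}
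transform by the Lie derivative along $K$. The omitted terms are given in
\cite{APS1}. Any ten-form built from these objects gives an invariant action.

Let $e=\det e_\mu{}^a$, let $\nabla_a$ be the dual frame, and let $U'=V$.
Following \cite{Ber,Sen03} we take
\begin{equation}\label{full}
L=e\,V(\tau)\sqrt{-\det(\eta_{ab}+\cF_{ab})}\;f(X)
-\frac{c}{\sqrt2}\,U(\tau)\,\Omega .
\end{equation}
Here $X$ is built from $\nabla_a\tau$ and $\cF_{ab}$, $c$ is a constant, and
$\Omega=e(\nabla_a\oth\Ga^{ab}\nabla_b\theta+O(\cF))$ is the invariant ten-form
which defines the Wess-Zumino term of the D8-brane \cite{APS1}. Put
$v_\mu=\pa_\mu\tau/\sqrt2$. For $F=0$ we expand to second order in $\theta$,
using $\nabla_a=\pa_a+\oth\Ga^\mu\pa_a\theta\,\pa_\mu+\cdots$:
\begin{equation}\label{quad}
L\simeq Vf-V\big(f\eta^{\mu\nu}-2f'v^\mu v^\nu\big)\oth\Ga_\mu\pa_\nu\theta
+cVv_\mu\oth\Ga^{\mu\nu}\pa_\nu\theta .
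\end{equation}

Now we change the fermion variable, as one does in relating linear and
nonlinear realizations \cite{IK}:
\begin{equation}\label{redef}
\psi=(M+N\vs)\,\theta,\qquad \de\psi=(M+N\vs)\,\ep+O(\psi^2),
\end{equation}
where $M$ and $N$ are functions of $v^2$. For constant $v$ we have
\begin{equation}\label{kin}
\ops\Ga^\mu\pa_\mu\psi=\big[(M^2+N^2v^2)\eta^{\mu\nu}-2N^2v^\mu v^\nu\big]
\oth\Ga_\mu\pa_\nu\theta-2MN\,v_\mu\oth\Ga^{\mu\nu}\pa_\nu\theta .
\end{equation}
Hence $\psi$ has the kinetic term $-V\ops\Ga^\mu\pa_\mu\psi$ in the directions
orthogonal to $v$ precisely when
\begin{equation}\label{MN}
M^2+N^2v^2=f,\qquad 2MN=c .
\end{equation}

First we take $f=1+X$, $c=2$ and $M=N=1$. When $v$ is not constant, (\ref{kin})
acquires the extra term $(\pa\cdot v)\oth\theta$. Let $E_0=V'(1-v^2)-V\Box\tau$
be the Euler-Lagrange expression of $V(1+v^2)$. Since
$\ops\psi=(1-v^2)\oth\theta$, equation (\ref{quad}) becomes
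\begin{equation}
L\simeq V\big(1+v^2-\ops\Ga^\mu\pa_\mu\psi\big)+\frac{V'}{\sqrt2}\ops\psi
-\frac{E_0}{\sqrt2}\oth\theta .
\end{equation}
The last term is absorbed by using $\tilde T=\tau-\oth\theta/\sqrt2$ as the
tachyon, and (\ref{VAd}) gives $\de\tilde T=-\sqrt2\,\oep\psi+O(\psi^3)$. What
remains is the fermionic model of \cite{MZ}, up to the sign of the tachyon.
Thus the Yukawa coupling of that model is the Wess-Zumino term in other
variables.

Next we define
\begin{equation}\label{Tdef}
T=\tilde T+\sqrt2\,(1-v^2)\,\ops\psi .
\end{equation}
The coefficient of $\ops\psi$ in the Lagrangian becomes
\begin{equation}
\frac{V'}{\sqrt2}-\sqrt2(1-v^2)E_0
=\frac{TV}{2\sqrt2}+\sqrt2\,\pa_\mu(V\pa^\mu T)+O(\pa^4),
\end{equation}
and an integration by parts gives the two corresponding terms of (\ref{TUL}).
The variation is
\begin{equation}
\de T=-\sqrt2\,\oep\psi+2\sqrt2\,(1-v^2)\,\ops(1+\vs)\ep+O(\psi^3),
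\end{equation}
which agrees with (\ref{TUd}) through two derivatives. The gauge field terms of
(\ref{TUL}) come from $\frac14V\cF^2$, and all other terms containing $F$ are
beyond the order kept in \cite{TU}. Finally $\de\psi$ and the leading term of
$\de A_\mu$ are those of (\ref{TUd}). Therefore (\ref{full}), written in terms
of $T$ and $\psi$, extends (\ref{TUL}) and (\ref{TUd}) to all orders, and the
algebra closes off shell.

The inverse change of variables is found order by order in $\psi$ from
\begin{equation}\label{pole}
\theta=\frac{1-\vs}{1-v^2}\,\psi .
\end{equation}
It is regular near $\pa T=0$. However, it has a pole at $(\pa T)^2=2$, which is
the slope of the kink.

The extension is not unique. On the linearized equations of motion around
$\tau=0$, the cubic vertex of (\ref{quad}) equals
$c\,m_T^2\,\tau\oth\theta/2\sqrt2$, where $m_T$ is the tachyon mass. So $c$
cannot be removed by a field redefinition, and supersymmetry does not fix it.

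Now we turn to BSFT. The solution of (\ref{MN}) with $M(0)=1$ is
\begin{equation}\label{MNsol}
M=\sqrt{\frac{f+D}{2}},\qquad N=\frac{c}{2M},\qquad D=\sqrt{f^2-c^2v^2}.
\end{equation}
The strict log-convexity of the gamma function gives
$\Gamma(z+\frac12)^2<\Gamma(z)\Gamma(z+1)$ and
$\Gamma(z+1)^2<\Gamma(z+\frac12)\Gamma(z+\frac32)$. For (\ref{fB}) this means
\begin{equation}\label{bound}
0<f^2-\tfrac12v^2<\tfrac\pi2\qquad(v^2\ge0).
\end{equation}
The ratio $N^2v^2/M^2=(f-D)/(f+D)$ therefore tends to $1$ at large slope if and
only if $c^2=\frac12$. For $c=1/\sqrt2$, (\ref{bound}) also shows that $M$ and
$N$ are regular at every finite slope. Thus (\ref{redef}) and (\ref{MNsol})
realize the form conjectured in \cite{TU}. The same value of $c$ makes the
Wess-Zumino coefficient of the kink, $T_9\,c\int V dT=\sqrt{2\pi}\,T_9$, equal
to the D8-brane tension. On $T=ux^9$ with $u>0$ we obtain
\begin{equation}\label{shift}
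\de\psi=\sqrt{f\pm\frac u2}\;\ep\quad\mbox{for}\quad\Ga^9\ep=\pm\ep,
\qquad 0<f-\frac u2<\frac{\pi}{2u}.
\end{equation}
Half of the variations vanish as $u\to\infty$. But the same eigenvalue appears
in the map (\ref{redef}), so the variables again degenerate on the kink.

\section{Obstruction to the Restoration of Supersymmetry}

One may hope to remove these singularities by better variables or by further
terms in the action. In this section we show that this is impossible.

We treat finite and infinite slope together. The coordinates are $x^i$
$(i=0,\dots,8)$ and $y$, a prime denotes $\pa_y$, and $\cP$ generates
translations of $x^9$. There are two cases for the scalar field $\phi$.
\begin{itemize}
\item[(a)] For finite slope we put $y=x^9$ and $\phi=T$. Then $\cP=\pa_y$.
\item[(b)] For infinite slope we use the tachyon as a coordinate (compare
\cite{EKL}). We put $y=T$ and regard $\phi=x^9$ as a function of $(x^i,y)$. The
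other fields are pulled back to these coordinates. Then $\cP\phi=-1$ and
$\cP A=\cP\psi=0$. The configuration $T=ux^9$ is $\phi=y/u$, so the thin kink
is the smooth configuration $\phi=0$.
\end{itemize}
A {\it wall} is a solution $\phi=\phi_0(y)$, $A=\psi=0$ on an interval of $y$
on which $\cP\phi_0\ne0$. The fermion may be any finite number $r$ of
16-component spinors of SO(1,8). For the D9-brane $r=2$. We say that the theory
is {\it regular} at the wall if the following conditions hold near it.
\begin{itemize}
\item[(i)] The terms with at most two fermions, in the Lagrangian and in the
supersymmetry transformations, depend smoothly on $y$, on the fields and on
finitely many of their derivatives. They are covariant under the
nine-dimensional Poincar\'e group. The action is gauge invariant and the
Lagrangian is invariant under $\cP$.
\item[(ii)] The supersymmetry variation of the Lagrangian is a total derivative
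at first order in $\psi$.
\item[(iii)] On $\phi$ and $A_i$ at zeroth order in $\psi$, and on $\psi$ at
first order,
\begin{equation}\label{alg2}
[\de_1,\de_2]=\xi^i\pa_i+\xi^9\cP+\de_{\rm gauge}+\de_{\rm EOM}.
\end{equation}
Here $\de_{\rm gauge}$ acts only on the gauge field, as
$\de A_i=\pa_i\Lambda+b_i$ with constant $b_i$. The term $\de_{\rm EOM}$ is a
linear combination of the equations of motion and their derivatives. Its
coefficients and $\Lambda$ are local and smooth as in (i), with no explicit
dependence on $x^i$.
\end{itemize}
Equation (\ref{alg2}) is (\ref{alg}) in the present coordinates. These
conditions do not refer to a particular choice of the fermion variable.

Let $\cL(y,\phi,\phi',\dots)$ be the Lagrangian restricted to $\phi=\phi(y)$,
$A=\psi=0$, and let $E$ be its Euler-Lagrange expression. We will prove the
following statement.
\begin{quote}
{\it If the theory is regular at a wall, and $\de_\ep\psi=0$ on the wall for
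some $\ep\neq0$, then $E$ and its partial derivatives of all orders with
respect to $\phi,\phi',\dots$ vanish on the wall.}
\end{quote}
The idea is to deform the wall so that its pressure changes. The algebra will
force the deformed wall to stay supersymmetric, and supersymmetry will then
forbid the change of pressure.

\medskip
First we collect some consequences of the assumptions. For any $\phi(y)$ near
the wall, with $A=\psi=0$, the equations of motion of the gauge field hold
identically. For $A_i$ this follows from Lorentz covariance. For $A_y$, gauge
invariance says that the Euler-Lagrange expression has vanishing $y$ derivative
for every $\phi(y)$. It is then a constant independent of $\phi$, and it is zero
on the wall.

On these configurations write $\de_\ep\psi=\chi_\ep[\phi]$ at $\psi=0$. To first
order in $\psi$ write $\de_\ep\phi=H_\ep\psi$, and write the quadratic fermion
Lagrangian as $\frac12\ops\cD\psi$ with $\cD$ formally self-adjoint. Condition
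(ii) is $E\,H_\ep\psi+\ops\cD\chi_\ep\simeq0$ for all $\psi$, that is,
\begin{equation}\label{Dchi}
\cD\chi_\ep=-H_\ep^\dagger E .
\end{equation}
The invariance under $\cP$ gives, by Noether's theorem, a local function $\Pi$
with
\begin{equation}\label{Pi}
\pa_y\Pi=E\,\cP\phi .
\end{equation}
Up to normalization $\Pi$ is the pressure in the $x^9$ direction.

The unbroken parameters form a nonzero Spin(1,8)-invariant subspace. It
contains a copy $S$ of the 16-dimensional spinor representation. For
$\ep_1,\ep_2\in S$ the commutator on $\phi$ vanishes on the wall, so
(\ref{alg2}) gives $\xi^9=0$ on $S$.

\medskip
Next we construct the deformation. Expand
\begin{equation}
\Pi[\phi_0+\la t]=\Pi[\phi_0]+\la\Pi_1[t]+\la^2\Pi_2[t]+\cdots ,
\end{equation}
where $\Pi_k$ is a homogeneous polynomial in $t,t',\dots$ with coefficients
smooth in $y$. If all $\Pi_k$ vanish identically, the statement follows from
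(\ref{Pi}). Otherwise let $\Pi_n$ be the first one which does not, and let
$t^{(l)}$ be the highest derivative on which it depends.

Choose a point $(y,t,\dots,t^{(l)})$ at which $\Pi_n$ and
$\pa\Pi_n/\pa t^{(l)}$ are both nonzero, and call $\sigma$ the value of $\Pi_n$
there. Near this point the equation $\Pi_n[t]=\sigma$ can be solved for
$t^{(l)}$, so it has a smooth solution $t(y)$ on a smaller interval. For
$\phi_\la=\phi_0+\la t$ we then have, using (\ref{Pi}),
\begin{equation}\label{def}
\Pi[\phi_\la]=\Pi[\phi_0]+\sigma\la^n+O(\la^{n+1}),\qquad
E[\phi_\la]=O(\la^{n+1}),\qquad \sigma\ne0 .
\end{equation}
Here $O(\la^k)$ means $\la^k$ times a smooth function of $\la$ and $y$, so such
estimates can be differentiated in $y$.

\medskip
Now we show that the deformed wall is supersymmetric to the same accuracy:
\begin{equation}\label{rigid}
\chi_\ep[\phi_\la]=O(\la^{n+1})\qquad\mbox{for}\quad\ep\in S .
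\end{equation}
We know that $\chi_\ep=O(\la)$. Suppose that $\chi_\ep=O(\la^k)$ for some
$1\le k\le n$. By Schur's lemma,
\begin{equation}
\chi_\ep=\la^k\,\ep\otimes w(y)+O(\la^{k+1}),
\end{equation}
where $w$ has $r$ components. It is enough to prove $w=0$.

On the undeformed wall consider the fermion $\psi=s(x)\otimes w(y)$, where $s$
takes values in $S$ and is at most linear in $x^i$. Let $\ga^i$ and $(\ ,\ )$
be the gamma matrices and the invariant symmetric form on $S$. For $\ep\in S$,
covariance allows only the following structures (appendix B):
\begin{align}\label{struct}
\cD\psi&=s\otimes d_0+\ga^j\pa_js\otimes d_1,\nonumber\\
\de_\ep\phi&=(\ep,s)\,h_0+(\ep,\ga^j\pa_js)\,h_1,\nonumber\\
\de_\ep A_y&=(\ep,s)\,h_2+(\ep,\ga^j\pa_js)\,h_3,\nonumber\\
\de_\ep A_i&=(\ep,\ga_is)\,g_0+(\ep,\pa_is)\,g_1+(\ep,\ga_i\ga^j\pa_js)\,g_2 .
\end{align}
The coefficients are functions of $y$, obtained by applying differential
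operators to $w$. Their orders will not matter.

Two of the coefficients vanish. The order $\la^k$ of (\ref{Dchi}), with
(\ref{def}), gives $d_0=0$. Then evaluate (\ref{alg2}) on $A_i$ in the
background $\phi_\la$, with $\ep_1,\ep_2\in S$. The translations vanish because
$A=0$, and $\pa_i\Lambda=0$ because nothing depends on $x^i$. Hence
\begin{equation}
2\la^k(\ep_2,\ga_i\ep_1)\,g_0+O(\la^{k+1})=b_i+O(\la^{n+1}),
\end{equation}
which gives $b_i=0$ and $g_0=0$.

Take $\ep_1$ and $\ep_2$ to be independent Grassmann multiples of one real
commuting spinor $q\in S$, $q\neq0$. Then $\xi^i$ is proportional to
$\bar q\Ga^iq$, whose time component is nonzero. In appendix B we construct a
linear function $s(x)$ such that
\begin{equation}\label{test}
\ga^j\pa_js=0,\qquad (q,s)=0\ \ \mbox{for all}\ x,\qquad \xi^j\pa_js\neq0 .
\end{equation}
For this $s$ every right-hand side in (\ref{struct}) is zero. So
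$\psi=s\otimes w$ solves the linearized fermion equation, and $\de_1$ and
$\de_2$ vanish on all the bosons.

We evaluate $[\de_1,\de_2]\psi$ on this solution, at first order in $\psi$. The
part of $\de_2\psi$ without fermions contributes terms linear in $\de_1\phi$ and
$\de_1A$, which are zero. The part with two fermions contributes terms linear in
$\chi_{\ep_1}[\phi_0]$, which is also zero. Here we use that the coefficients of
these terms are finite on the wall. The same holds with $1$ and $2$ exchanged,
so the commutator vanishes. On the other hand (\ref{alg2}) says that it equals
$\xi^j\pa_js\otimes w$. By (\ref{test}) we get $w=0$, and (\ref{rigid}) follows
by induction on $k$.

\medskip
Finally we compute the pressure. Take $\ep_1\in S$, and choose $\ep_2$ among all
32 parameters so that $\xi^9\ne0$. Write $\chi_1,\chi_2$ and $H_1,H_2$ for the
corresponding objects. For an arbitrary $\phi(y)$ near the wall, integration by
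parts and (\ref{Dchi}) give
\begin{align}
E\,H_2\chi_1&=-\bar\chi_1\cD\chi_2+\pa_yB_2(E,\chi_1),\nonumber\\
E\,H_1\chi_2&=-\bar\chi_2\cD\chi_1+\pa_yB_1(E,\chi_2),\\
\bar\chi_2\cD\chi_1-\bar\chi_1\cD\chi_2&=\pa_yB_0(\chi_1,\chi_2),\nonumber
\end{align}
where each $B$ is a bilinear differential expression with smooth coefficients.
By (\ref{alg2}), $H_2\chi_1-H_1\chi_2=\xi^9\cP\phi+R(E)$ for some linear
differential operator $R$. Together with (\ref{Pi}) this gives the identity
\begin{equation}\label{Y}
\pa_yY=E\,R(E),\qquad
Y\equiv B_0(\chi_1,\chi_2)-B_1(E,\chi_2)+B_2(E,\chi_1)-\xi^9\,\Pi .
\end{equation}

Linearize (\ref{Y}) around $\phi_\la$ in an arbitrary direction $\rho(y)$, and
write the linearization of $Y$ as $\sum_{j=0}^{J}Y_j\rho^{(j)}$. The right-hand
side is quadratic in $E$, so all coefficients of its linearization are
$O(\la^{n+1})$. On the left the coefficient of $\rho^{(J+1)}$ is $Y_J$, and that
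of $\rho^{(j)}$ is $Y_j'+Y_{j-1}$ for $1\le j\le J$. Starting from the top, we
find $Y_j=O(\la^{n+1})$ for all $j$. Taking $\rho=t$ and integrating in $\la$,
\begin{equation}
Y[\phi_\la]-Y[\phi_0]=O(\la^{n+1}).
\end{equation}
Each $B$ in $Y$ contains $E$ or $\chi_1$, and is $O(\la^{n+1})$ by (\ref{def})
and (\ref{rigid}). Therefore $\Pi[\phi_\la]-\Pi[\phi_0]=O(\la^{n+1})$. This
contradicts $\sigma\neq0$, and the statement is proved.

\medskip
Let us apply it to a kink of finite slope. For the bosonic part of (\ref{TUL})
we have $\pa E/\pa T''=-V\neq0$. So no regular completion of (\ref{TUL}) with
this bosonic part has a supersymmetric wall. Changing the bosonic part does not
help. Suppose that $\cL$ is analytic on a connected open set of values of
$(T,T',\dots)$ which contains a point of the wall and the constant
configurations near $T=0$. Then the statement gives $E\equiv0$ on this set. On
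constant configurations this says that the potential is flat, which is false for
a tachyon. Thus {\it in a regular theory with an analytic tachyon Lagrangian,
every wall of finite slope breaks all 32 supersymmetries.}

For the thin kink we use case (b), in which (\ref{bos}) becomes
$\cL=V(y)\,\phi'f\big(1/(2\phi'^2)\big)$ for $\phi'>0$. The DBI and BSFT
functions give, by Stirling's series in the second case,
\begin{equation}
\cL_{\rm DBI}=V\sqrt{\tfrac a2+\phi'^2},\qquad
\cL_{\rm BSFT}=\frac V2\Big(1+\frac\pi2\phi'^2+O(\phi'^4)\Big).
\end{equation}
Both extend smoothly to $\phi'=0$. Our proof uses only Taylor coefficients at
the wall, so smoothness of the theory up to $\phi'=0$ from one side is
sufficient for it. In both cases $\pa E/\pa\phi''\neq0$ on $\phi=0$. Hence
{\it neither action has a regular supersymmetric completion in which the thin
kink satisfies $\de\psi=0$}, whatever fermion variable is used. In particular
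the limit of (\ref{shift}) does not extend to a regular symmetry of the
fluctuations.

The exception allowed by the statement does occur. In case (b) take $V(y)$ times
the gauge-fixed D8-brane Lagrangian \cite{APS2}, with $y$ entering only as a
label of the fields. This is a continuum of decoupled D8-branes. It has a
supersymmetric wall and $E\equiv0$, but it does not describe the unstable
vacuum. Its $y$-independent sector is the theory obtained in \cite{Sen03}, so
there is no conflict with that result. Nor is there a conflict with the
four-dimensional model in \cite{TU}, whose wall is regular. That wall preserves
two supercharges, and for two-component spinors (\ref{test}) has no solution.

\section{Conclusions and Discussions}

We extended the supersymmetric tachyon action of \cite{TU} to all orders by an
explicit change of variables in the action (\ref{full}). For BSFT we found the
conjectured variation of the fermion, and saw that its limiting behaviour fixes
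the Wess-Zumino coefficient to the D8-brane value. We then proved that the
restoration of supersymmetry on the kink cannot be regular, for finite slope
with any analytic tachyon Lagrangian, or for infinite slope with the DBI and
BSFT actions. The argument involves only terms with at most two fermions. Its
decisive step is the closure of the algebra on the fermion, which is the first
condition that was not checked in \cite{TU}.

The assumptions limit the result in three ways. The wall has nine-dimensional
Poincar\'e symmetry, so the smooth kinks with electric flux \cite{KKL} are not
covered. The only bosons are the tachyon and the gauge field. Appendix A relaxes
this, but its conclusions need nondegenerate kinetic terms. Finally, the number
of derivatives is finite at each order in the fermion, whereas integrating out
the massive string fields exactly gives a nonlocal action.

There is thus no contradiction with string field theory, where the unbroken
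supersymmetry of a BPS D-brane has been constructed \cite{Er}. Our results
indicate that the infinite tower of string fields, or the nonlocality which it
leaves behind, is essential for reaching that supersymmetry regularly from a
non-BPS D-brane. To exhibit this mechanism remains an open problem.

\appendix

\section{Massive Fields and Multiple D-branes}

Here we use the structure of massive supermultiplets \cite{St} to treat more
general field contents. We consider a theory with finitely many fields, which is
regular in the sense of section 4. We now require that the transformations are
gauge covariant and that the algebra closes on all the fields.

Suppose that a soliton has the Poincar\'e symmetry and the 16 supersymmetries of
a flat D$p$-brane. Let $\cH_m$ be the space of solutions of the linearized
equations which are proportional to $e^{-imx^0}$ and independent of
$x^1,\dots,x^p$, modulo gauge transformations. The solutions need only be
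defined near one point of the transverse space. For the unbroken parameters the
transverse components of $\xi^\mu$ vanish. With commuting parameters and a
suitable normalization, the supercharges therefore act on $\cH_m$ as odd
operators with
\begin{equation}\label{Cl}
Q_\ep^2=m\,\ep^T\ep+Z(\ep),
\end{equation}
where $Z$ is the action of the gauge parameter $\Lambda$ evaluated on the
soliton.

First consider one brane and $p=8$. We include the open string fields up to some
mass level, with no gauge symmetry other than U(1). All fields are neutral, so
$Z=0$. For $m\ne0$ the operator $Q_\ep$ is invertible, and $\cH_m$ has equally
many bosonic and fermionic solutions. We call the kink nondegenerate if each
physical polarization gives two solutions for generic $m$, as it does in the
vacuum $T=0$, where they are $e^{\pm ikx^9}$. A nondegenerate supersymmetric
kink then requires equal numbers $n_B$ and $n_F$ of bosonic and fermionic
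polarizations.

Without the GSO projection, the number $d_n$ of bosons with
$2\alpha'M^2=n-1$ is given by
\begin{equation}
\sum_{n\ge0}d_nx^n=\prod_{k\ge1}\Big(\frac{1+x^{2k-1}}{1-x^{2k}}\Big)^8
=1+8x+36x^2+128x^3+\cdots .
\end{equation}
Fermions occur only at odd $n$. Both chiralities are present, so by Jacobi's
identity their number is $2d_n$. If we keep the levels $n\le\ell$, then
\begin{equation}
n_B-n_F=\sum_{n=0}^{\ell}(-1)^nd_n=1,\ -7,\ 29,\ -99,\ \dots
\end{equation}
This oscillation is of the kind known as misaligned supersymmetry \cite{Di}. The
factor with $k=1$ in the product is $(1-x)^{-8}$, and the other factors have
nonnegative coefficients. Hence $d_n$ is strictly increasing, and the
alternating sum never vanishes. {\it No truncation of the spectrum at a finite
level has a regular, nondegenerate, supersymmetric kink.}

Next consider $N$ branes, with $T$, $A_\mu$ and $\psi$ in the adjoint
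representation of U($N$), and any $p\ge2$. Since the soliton is invariant under
$Q_\ep$, the SU($N$) part of $\Lambda$ is covariantly constant and commutes with
$T$. By gauge covariance $Z$ commutes with the supercharges, and by (\ref{Cl})
the operators $Z(\ep)$ commute with each other. Each of them is annihilated by
the characteristic polynomial of ${\rm ad}\,\Lambda$, which has constant
coefficients independent of $m$.

If $\cH_m\neq0$, it therefore contains a joint eigenspace on which $Z$ is one of
finitely many rotation-invariant quadratic forms in $\ep$. For all but finitely
many $m$, the right-hand side of (\ref{Cl}) is a nondegenerate form on this
space. Let $J$ generate rotations of the $x^1x^2$ plane. The supercharges split
into eight creation operators with $J=\frac12$ and eight annihilation operators
with $J=-\frac12$. The product of all creation operators is nonzero, so two
values of $J$ on $\cH_m$ differ by $4$. But $|J|\le1$ on scalars, spinors and
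vectors. Thus {\it $\cH_m=0$ for all but finitely many $m$}. A regular half-BPS
soliton of the non-Abelian theory can exist only if its kinetic terms are so
degenerate that, at generic frequency, every local solution at rest on the
brane is pure gauge.

\section{SO(1,8) Clifford Algebra}

The 32-component spinor is the sum of two copies of the real 16-dimensional
representation $S$ of Spin(1,8), which stays irreducible after
complexification. On the copy with $\Ga^9=1$ we can take
\begin{equation}
\ga^i=\Ga_{11}\Ga^i,\qquad\{\ga^i,\ga^j\}=-2\eta^{ij},\qquad
(\alpha,\beta)=\bar\alpha\Ga_{11}\beta .
\end{equation}
For commuting spinors both $(\alpha,\beta)$ and $(\alpha,\ga^i\beta)$ are
symmetric. The tensor products which we need are
\begin{align}
{\bf16}\otimes{\bf16}&={\bf1}\oplus{\bf9}\oplus{\bf36}\oplus{\bf84}
\oplus{\bf126},\nonumber\\
{\bf9}\otimes{\bf16}&={\bf16}\oplus{\bf128},\qquad
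{\bf9}\otimes{\bf9}={\bf1}\oplus{\bf36}\oplus{\bf44}.
\end{align}
Hence there is one covariant spinor linear in $s$ and one linear in $\pa_js$.
From $\ep$ and $s$ one can form one scalar and one vector. From $\ep$ and
$\pa_js$ one can form one scalar and two vectors. These are the terms in
(\ref{struct}).

To solve (\ref{test}) we put
\begin{equation}
s(x)=(x^0\ga_0-x^1\ga_1)\,\zeta
\end{equation}
with a constant spinor $\zeta$. Then
$\ga^j\pa_js=(\ga^0\ga_0-\ga^1\ga_1)\zeta=0$. The condition $(q,s)=0$ amounts to
$(q,\ga_0\zeta)=(q,\ga_1\zeta)=0$, which leaves a space of $\zeta$ of dimension
at least 14. Finally,
\begin{equation}
\xi^j\pa_js=(\xi^0\ga_0-\xi^1\ga_1)\,\zeta ,
\end{equation}
where the Grassmann factor of $\xi$ has been removed. Since $\xi^0\neq0$, this
matrix is the gamma matrix of a nonzero vector. It is invertible if the vector
is not null, and it has rank 8 if the vector is null. Its kernel has dimension
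at most $8<14$, so a suitable $\zeta$ exists.

\end{document}
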